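\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\curl}{curl}

\title{The random Maxwell corrector and the recovery of the effective medium from one speckle pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study radar backscattering by a random composite such as sea ice, using the time-harmonic Maxwell equations. The permittivity is complex, anisotropic and of arbitrary fixed contrast, and the layers have curved and microscopically rough interfaces. We prove a quantitative central limit theorem for the field: the limit solves the homogenized equations with a white noise source given by a cell problem. We then turn to the inverse problem, when the effective index is smooth and isotropic but varies in all three directions. One realization of the medium, probed at one high frequency from an arbitrarily small antenna, determines the index along the rays at a polynomial rate, as well as the depth at which the composite ends. No travel times and no ensemble averages are used. We assume that the index is known in a thin top layer and that the rays satisfy a condition which allows caustics.
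\end{abstract}

\section{Introduction}

Sea ice contains brine and air inclusions that are far smaller than a radar wavelength. A radar therefore sees, to leading order, an effective medium, and an oblique beam is reflected and refracted away from the antenna. The weak signal that does return is a speckle produced by the inclusions. One would like to read in it the effective permittivity and the thickness of the ice.

Jing and Pinaud \cite{JP} proposed to model this signal by the random corrector to homogenization. They carried this out for a Helmholtz equation whose effective coefficient is a plain average. They left open the case where a cell problem is needed, the comparison of volume and surface scattering, the case of Maxwell's equations, and the inverse problem which motivates the model. This paper addresses these questions.

For elliptic equations, the Gaussian fluctuations are now well understood, see \cite{AKM,DGO,GO,GM}. For scalar waves, Garnier, Giovangigli, Goepfert and Millien \cite{G1} obtained a quantitative expansion of the scattered field, and Pinaud \cite{Pin} formally derived the limiting second moments in a high contrast model. For Maxwell's equations we know of qualitative homogenization \cite{BSY} and of convergence rates for related coercive systems \cite{Dar}, but of no limit theorem for the fluctuations.

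On the inverse side, the estimation of a wave speed from speckle is an active experimental subject \cite{Lam}. Its mathematical analysis concerns constant effective speeds \cite{FG,G2} and, very recently, layered media \cite{Lay}. Single realization results for random potentials, such as \cite{CHL}, assume a known background and use an unbounded range of frequencies. We are not aware of a theorem recovering from speckle an effective speed that depends on all the variables. The difficulty is that the rays are unknown, that no scatterer can be isolated, and that a single frequency provides no travel times.

We proceed in two steps. We first characterize the random corrector for Maxwell's equations, with errors that are polynomial in the frequency. If $\beta$ is the size of the inclusions, the corrector has size $\beta^{3/2}$, and interface roughness at any scale $\beta^\nu$ with $\nu>3/4$ does not affect it. We then send one Gaussian beam into the medium and listen along a neighboring one. The limit theorem shows that the response, in a single realization, tells whether the two rays meet in the ice. In three dimensions two rays do not meet in general, and we prove that this yes-or-no information determines the index stably.

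Several of our tools are borrowed. Differentiating with respect to the medium and inserting a two-scale expansion is the strategy of \cite{GM}, also followed in \cite{Pin}. Martingale differences were used for effective conductances in \cite{BSW}. Our local bound on the field uses the method of Avellaneda and Lin \cite{AL}, developed for random media in \cite{AS,GNO} and at interfaces in \cite{JR}. The geometric step is related to the recovery of a metric from broken geodesics \cite{KLU,Mey} or from wavefront curvatures \cite{Dix}, which use travel times, and from the exit directions of interior sources on a whole boundary \cite{LSZ}.

Section \ref{model} describes the model and section \ref{results} states the results. The corrector theory is proved in section \ref{forward} and the reconstruction theorem in section \ref{inverse}. Section \ref{conc} lists what remains open.

\section{The Mathematical Model}\label{model}

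The electric field generated by a current $J$ solves
\begin{equation}\label{max}
\cM_\eps E:=\nabla\times\nabla\times E-k^2\eps E=J,\qquad x=(x',z)\in\R^3 .
\end{equation}
Fix $\lambda\in(0,1)$, as small as we like. A complex symmetric matrix $\eps$ is \emph{admissible} if $\Re\eps\ge\lambda$, $|\eps|\le\lambda^{-1}$ and $\Im\eps\ge\alpha$. As in \cite{JP}, the small absorption $\alpha\in(0,1]$ replaces a radiation condition. Currents are supported in a fixed ball $\cA$, the antenna. If $E^\beta_J$ is the solution for the random permittivity $\eps^\beta$ defined below, the measurements are
\[
R^\beta(J,J')=\int E^\beta_J\cdot J'\,dx .
\]

Finitely many graphs $z=g_l(x')$, with bounded derivatives of all orders and at positive distance from one another, divide $\R^3$ into layers $\cO_l$. Their union is $\Sigma$, which may be empty, and $\Sigma_r=\{\dist(\cdot,\Sigma)<r\}$.

\subsection{Scalings}
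Lengths are measured in units of the height of the antenna. The wavenumber is $k\ge1$, the inclusions have size $\beta$, and the interfaces are rough at a scale $h$ with
\[
\beta\le h\le\beta^\nu,\qquad \nu\in(3/4,1]\text{ fixed}.
\]
If $\Sigma=\emptyset$ we take $h=\beta$. We set $K=k+\alpha^{-1}$.

\paragraph{Some notations.} The dot product is bilinear, $^*$ is complex conjugation, and repeated coordinate indices are summed. We write $X\lesssim Y$ for $X\le CK^{q}Y$, where $q$ is an absolute constant and $C$ is independent of $k,\alpha,\beta,h$. The medium may depend on $k$, provided the bounds below are uniform.

\subsection{The random field}
Let $\omega$ be a homogeneous marked Poisson process on $\R^3$. Let $(\zeta_m)_{m\in\Z^3}$ be independent variables, independent of $\omega$. We assume the following.
\begin{enumerate}
\item[(A1)] For each layer there is an admissible field $A_l(x,y)=\mathsf A_l(x,\omega-y)$, $x,y\in\R^3$, where $\mathsf A_l(x,\omega)$ depends only on the points of $\omega$ in $B_1$. Each $x$-derivative of $\mathsf A_l$ is uniformly bounded.
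\item[(A2)] $\eps^\beta(x)=A_l(x,x/\beta)$ in $\cO_l\setminus\Sigma_h$.
\item[(A3)] In $\Sigma_h$, $\eps^\beta(x)$ is any admissible measurable function of $x$, of the points of $\omega$ in $B_1(x/\beta)$, and of the $\zeta_m$ with $|x-hm|\le 3h$.
\end{enumerate}
We drop the index $l$, which is that of the layer containing $x$. For frozen $x$, the cell problem defines centered stationary fields $\phi_i,\sigma_i$, the matrix $F$ with columns $F_i=e_i+\nabla_y\phi_i$, and the effective permittivity $\bar\eps$:
\begin{equation}\label{cell}
\nabla_y\cdot AF_i=0,\qquad \bar\eps(x)=\E\{AF\},\qquad AF_i-\bar\eps e_i=\nabla_y\times\sigma_i,\quad\nabla_y\cdot\sigma_i=0 .
\end{equation}
Since $\bar\eps=\E\{F^TAF\}=\E\{F^{*T}AF\}$, it is admissible, possibly with a smaller $\lambda$. We write $\bar E_J$ and $\bar R$ for the field and the measurements when $\eps=\bar\eps$.

Let $\omega_j$, $j\in\Z^3$, be the restriction of $\omega$ to $j+[0,1)^3$. A superscript $j$ means that $\omega_j$ is replaced by an independent copy. Let $\cF_j$ be generated by the $\omega_i$ with $i\le j$ in the lexicographic order, and set
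\begin{equation}\label{Xi}
M_j(x)=\int_{B_3(j)}F^T(A-A^j)F^j\,(x,y)\,dy,\qquad \Xi_j(x)=\E\{M_j(x)\,|\,\cF_j\}.
\end{equation}
Note that $A=A^j$ outside $B_3(j)$. Let $W$ be the complex matrix-valued Gaussian white noise such that, for complex matrix-valued $G\in L^2$,
\[
\Re\int G:dW\sim\mathcal N\Big(0,\int\E\big\{(\Re\,(G(x):\Xi_0(x)))^2\big\}\,dx\Big).
\]

\paragraph{A concrete model.} Let $\mathcal I$ be the union of balls centered at the Poisson points, with i.i.d.\ radii in $(0,1)$. Brine pockets in ice, with absorptions of order $1/k$ as in \cite{JP}, correspond to the scalar field
\begin{equation}\label{concrete}
A(x,y)=a_0(x)+\frac ik b_0(x)+\Big(a_1(x)+\frac ikb_1(x)\Big)\mathbf 1_{\mathcal I}(y),
\end{equation}
with $a_0\ge1$, $b_0\ge c>0$ and $a_1,b_1\ge0$. Neither $a_1$ nor the volume fraction needs to be small.

\section{Main Results}\label{results}

\subsection{The homogenization and corrector results}
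In this subsection and in section \ref{forward}, all currents satisfy $\|J\|_{H^2(\R^3)}\le1$. We begin with the mean.

\begin{theorem}\label{mean}
Under (A1)--(A3), $|\E R^\beta(J,J')-\bar R(J,J')|\lesssim h$. If $\Sigma=\emptyset$, then
\[
\Big|\E R^\beta(J,J')-\bar R(J,J')-k^2\beta\int \mathsf b(\bar E_J,\bar E_{J'})\,dx\Big|\lesssim\beta^2 .
\]
Here $\mathsf b$ is bilinear in the two fields and their first derivatives. Its coefficients are bounded with all derivatives, and vanish on open sets where $A$ is deterministic.
\end{theorem}

The next theorem identifies the random corrector. We denote the $1$-Wasserstein distance by $d_1$.

\begin{theorem}\label{clt}
Assume (A1)--(A3). For a fixed finite number of pairs $(J_i,J_i')$, let
\[
X^\beta=\Re\sum_i\frac{(R^\beta-\E R^\beta)(J_i,J_i')}{\beta^{3/2}},\qquad
X=k^2\,\Re\sum_i\int\bar E_{J_i}\cdot dW\,\bar E_{J_i'} .
\]
There is $c>0$, depending only on $\nu$, such that
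\[
|\Var X^\beta-\Var X|+d_1(X^\beta,X)\lesssim\beta^{c}.
\]
\end{theorem}

Thus $\beta^{-3/2}(E^\beta_J-\E E^\beta_J)$ converges, in finite-dimensional distributions, to the Gaussian field $v$ solving
\[
\nabla\times\nabla\times v-k^2\bar\eps v=k^2\,dW\,\bar E_J .
\]
The limit does not depend on the choice made in (A3), so volume scattering dominates whenever it is present. The exponent $3/4$ comes from the $h^{-2}$ independent patches of volume $h^3$ per unit area of interface: their variance $h^4$ competes with $\beta^3$.

\subsection{The inverse problem at high frequency}
We now let $k\to\infty$, under the following hypothesis.
\begin{enumerate}
\item[(B1)] $\Sigma=\emptyset$, $\alpha=\alpha_0/k$, and $\bar\eps=(n^2+k^{-1}\mu_k)I$, where $n>0$ is independent of $k$ and all derivatives of $\mu_k$ (including $\mu_k$) are bounded uniformly in $k$. The field $A$ is deterministic for $x$ outside a fixed closed set $S\subset\{-L\le z\le0\}$, the ice. It is constant in the air $\{z\ge0\}$, where it is known and $n=1$, and constant in the water $\{z\le-L\}$.
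\end{enumerate}
We say that the medium \emph{scatters} at $x$ if
\[
\liminf_{k\to\infty}\ \min_{e\in\R^3,\,|e|=1}\E|e\cdot\Xi_0(x)e|^2>0 .
\]

\begin{lemma}\label{nondeg}
In the model \eqref{concrete}, $\bar\eps$ has the form required in (B1), and the medium scatters wherever $a_1>0$.
\end{lemma}

The antenna is an arbitrarily small open ball in the air, centered on $\{z=1\}$. For $a=(y,p)\in\R^2\times\R^2$ with $(y,1)\in\cA$ and $|p|<1$, let $\gamma_a(t)$, $t\ge0$, be the unit speed geodesic of $n^2dx^2$ leaving $(y,1)$ in the direction $(p,-\sqrt{1-|p|^2})$. The neighboring rays that pass through $\gamma_a(t)$ are described to first order by the plane
\[
\Lambda_a(t)=\{v\in\R^4:\ \partial_a\gamma_a(t)v\ \text{is parallel to}\ \dot\gamma_a(t)\}.
\]
Fix two concentric closed balls $\cB\subsetneq\cB'$ of such parameters, of arbitrarily small positive radii.
\begin{enumerate}
\item[(B2)] There is $t_*$ such that, for all $a\in\cB'$, $\gamma_a(t_*)\in\{z<-L\}$ and the maps $\gamma_a$ and $\Lambda_a$ are injective on $[0,t_*]$.
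\item[(B3)] The index is known in $\{z\ge-d\}$ for some $d>0$. We fix $0<t_0<t_1$ such that $\gamma_a([0,t_1])\subset\{z>-d\}$ for $a\in\cB'$.
\end{enumerate}
Injectivity of $\Lambda_a$ excludes only conjugate points of multiplicity two, so folds and cusps are allowed. Condition (B2) is stable under small smooth perturbations of $n$ and of $a$. It holds for every stratified index $n(z)\ge1$. Indeed, at depth $z$ the plane $\Lambda_a$ is then $\{\delta y+N(z)\delta p=0\}$, with the strictly monotone matrix
\[
N(z)=\int_z^1(n^2-|p|^2)^{-1/2}\Big(I+\frac{p\otimes p}{n^2-|p|^2}\Big)dz' .
\]

\paragraph{The data.} Let $J_a$ be the current that launches a Gaussian beam along $\gamma_a$. It is defined in Lemma \ref{beam} using only the permittivity of the air. Consider the pairs $a,b$ in the grid $\cB'\cap k^{-1/2}\Z^4$ with $|a-b|\le3k^{-1/4}$. Offsets and angles tend to zero, so these are near-backscattering data. For one realization of the medium we record numbers $\hat R(a,b)$ with
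\begin{equation}\label{noise}
|\hat R(a,b)-R^\beta(J_a,J_b)|\le\tau/2,\qquad\tau=\beta^{3/2}k^{-4}.
\end{equation}
A pair is \emph{bright} if $|\hat R(a,b)|\ge\tau$. Only the list of bright pairs will be used.

\paragraph{The reconstruction.} Fix $T_{\max}$ and an a priori class of indices containing $n$. Its members equal $n$ in $\{z\ge-d\}$, and are uniformly bounded below and uniformly bounded in each $C^m(\R^3)$. A \emph{candidate} is a pair $(\tilde n,T)$ with $\tilde n$ in this class and $t_1\le T\le T_{\max}$. Its rays are denoted by $\tilde\gamma_a$. Let $[a]$ be a grid point nearest to $a$. The candidate is \emph{consistent} if $([a],[b])$ is bright whenever
\[
\tilde\gamma_a(t)=\tilde\gamma_b(t'),\qquad a\in\cB,\quad|a-b|\le2k^{-1/4},\quad t_0\le t\le T,\quad t'\ge0 .
\]

\begin{theorem}\label{inv}
There is an absolute constant $N_0$ with the following property. Assume (B1)--(B3). Fix $N_1\ge N_0$, $\kappa<1/4$, and $T_0\in[t_1,T_{\max}]$ such that the medium scatters at $\gamma_a(t)$ for all $a\in\cB$, $t_0\le t\le T_0$. If $k^{-N_1}\le\beta\le k^{-N_0}$, then with probability at least $1-C/k$, for all data satisfying \eqref{noise}:
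\begin{enumerate}
\item[(1)] the candidate $(n,T_0)$ is consistent;
\item[(2)] every consistent candidate $(\tilde n,T)$ satisfies, for $a\in\cB$ and $t_0\le t\le T$,
\[
|(\tilde n-n)(\gamma_a(t))|+|\tilde\gamma_a(t)-\gamma_a(t)|+\dist(\gamma_a(t),S)\le Ck^{-\kappa}.
\]
\end{enumerate}
The constant $C$ is independent of $k$ and $\beta$.
\end{theorem}

Any consistent candidate is therefore a reconstruction of $n$ along the bundle of rays. The law of the microstructure need not be known.

The theorem also locates the bottom of the ice. Suppose that the medium scatters along the bundle for $t_0\le t<T^\sharp$, where $t_1<T^\sharp<T_{\max}$, and that one ray of the bundle leaves $S$ transversally at time $T^\sharp$. Let $\hat T$ be the supremum of the consistent $T$. With high probability, $\hat T\le T^\sharp+Ck^{-\kappa}$ by (2), and $\hat T\ge T_0$ for each fixed $T_0<T^\sharp$ by (1). Hence $\hat T\to T^\sharp$ in probability, and the reconstructed rays convert this time into a depth.

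All of this information comes from the corrector. We will see that $\bar R(J_a,J_b)=O(k^{-\infty})$ for every medium satisfying (B1)--(B2), which is below the noise allowed in \eqref{noise}.

\section{Proofs of the homogenization and corrector results}\label{forward}

\subsection{Preliminary estimates}
We rely on the following theorem of Gloria and Otto \cite[Corollary 2 and the comments after it]{GO}. \emph{Consider a uniformly elliptic real system on $\R^3$, not necessarily symmetric, with stationary coefficients of finite range of dependence. Then the corrector and the flux corrector can be chosen stationary, and all moments of their $L^2(B_1)$ norms are bounded in terms of the ellipticity, the range and the size of the system.} Complex equations are regarded as real systems.

The three statements below are proved in sections \ref{pmorrey} and \ref{other}.

\begin{proposition}\label{pcell}
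In each layer the following hold, uniformly in $x$.
\begin{enumerate}
\item[(1)] The fields $\phi,\sigma,F$ are smooth in $x$, and the $L^2_y(B_1)$ norm of each $x$-derivative has bounded moments of all orders. Hence $\Xi_0$ has bounded moments and is Lipschitz in $x$ in mean square.
\item[(2)] For $e\in\R^3$, $(F-F^j)e=\nabla\psi_e$ belongs to $L^2(\R^3)$, and
\begin{equation}\label{Msym}
e\cdot M_je'=\int F^je\cdot(A-A^j)F^je'-\int\nabla\psi_e\cdot A\nabla\psi_{e'} .
\end{equation}
The $\Xi_j$ are martingale differences for $(\cF_j)$.
\item[(3)] The variables $\Xi^{(\ell)}_j=\E\{\Xi_j\,|\,\omega_i,\ |i-j|_\infty\le\ell\}$ are martingale differences, and $\E|\Xi_j-\Xi_j^{(\ell)}|^2\le C\ell^{-1/4}$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{det}
For admissible measurable $\eps$, the operator $\cM_\eps:H(\curl)\to H(\curl)'$ has an inverse of norm $\lesssim1$. The solution of \eqref{max} can be written $E=V+\nabla u$, with
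\begin{equation}\label{scalar}
\nabla\cdot\eps\nabla u=-\nabla\cdot G,\qquad\|V\|_{L^\infty}+\|G\|_{L^\infty}+\|\nabla u\|_{L^2}\lesssim1 .
\end{equation}
Moreover $\|\bar E_J\|_{H^2(\cO_l)}\lesssim1$ and $\|(1+|x|)E\|_{L^2}\lesssim1$. Only the last bound uses the support of $J$.
\end{lemma}

The key estimate says that the field does not concentrate at small scales, even near the interfaces.

\begin{proposition}\label{morrey}
Let $\delta>0$, $N\ge1$ and $x_0\in\R^3$. Take $\rho=3h$, or take $\rho=3\beta$ if $\dist(x_0,\Sigma)\ge8h$. Then
\[
\fint_{B_\rho(x_0)}|E^\beta_J|^2\lesssim\beta^{-\delta}
\]
outside an event of probability at most $C\beta^N$. This event is empty if $|x_0|\ge\beta^{-2}$.
\end{proposition}

\subsection{Error estimates}
We prove Theorem \ref{mean}. Here and below we may assume that $\beta$ is small. Write $f^\beta(x)=f(x,x/\beta)$ for $f=\phi,\sigma,F$ and their derivatives. Let $\chi$ vanish in $\Sigma_h$ and equal $1$ outside $\Sigma_{2h}$, with $|\nabla\chi|\le C/h$. Set $\varrho=h$ if $\Sigma\ne\emptyset$ and $\varrho=\beta^2$ otherwise. For $\bar E=\bar E_J$, define
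\[
U=\bar E+\beta\nabla(\chi\phi_i^\beta\bar E_i)=\chi F^\beta\bar E+r,
\]
where
\[
r=(1-\chi)\bar E+\beta\phi_i^\beta\nabla(\chi\bar E_i)+\beta\chi\bar E_i(\nabla_x\phi_i)^\beta .
\]
Lemma \ref{det} and the trace inequality give $\int_{\Sigma_{Ch}}|\bar E|^2\lesssim h$. With Proposition \ref{pcell} and stationarity, this yields $\E\|r\|_{L^2}^2\lesssim\varrho$. In the same way, \eqref{cell} gives
\[
\eps^\beta U-\bar\eps\bar E=\beta\nabla\times(\chi\bar E_i\sigma_i^\beta)+r',\qquad\E\|r'\|_{L^2}^2\lesssim\varrho .
\]
Since $\nabla\times U=\nabla\times\bar E$, we have $\cM_{\eps^\beta}U-J=-k^2(\eps^\beta U-\bar\eps\bar E)$. The mean square of its norm in $H(\curl)'$ is $\lesssim\varrho$. Therefore
\begin{equation}\label{two}
\E\|E^\beta_J-U\|^2_{H(\curl)}+\E\|E^\beta_J-F^\beta\bar E\|_{L^2}^2\lesssim\varrho,\qquad
\E\int_{\Sigma_{Ch}}|E^\beta_J|^2\lesssim h .
\end{equation}

Let $U'$ and $\bar E'$ correspond to $J'$, and let $\mathsf B$ be the symmetric bilinear form of $\cM_{\eps^\beta}$. We have the identity
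\[
R^\beta(J,J')=\int J'\cdot U+\int J\cdot U'-\mathsf B(U,U')+\mathsf B(E_J^\beta-U,E^\beta_{J'}-U').
\]
As $\E U=\bar E$ and $\E U'=\bar E'$, \eqref{two} implies
\[
\Big|\E R^\beta-\bar R-k^2\int\big(\E\{\eps^\beta U\cdot U'\}-\bar\eps\bar E\cdot\bar E'\big)\Big|\lesssim\varrho .
\]
The strip $\Sigma_{2h}$ contributes $\lesssim h$ to the integral. Outside the strip we expand in powers of $\beta$. The term of order zero vanishes because $\bar\eps=\E\{F^TAF\}$. The term of order two has integral $\lesssim\beta^2$. The term of order one is $\beta\mathsf b$, with
\[
\mathsf b(\bar E,\bar E')=\E\{AF\bar E\cdot\nabla_x(\phi_i\bar E'_i)+AF\bar E'\cdot\nabla_x(\phi_i\bar E_i)\}.
\]
This proves the theorem.

\subsection{Asymptotics of the corrector}
We prove Theorem \ref{clt}. Consider first one pair of currents, and write $R=R^\beta(J,J')$, $E=E_J^\beta$, $E'=E^\beta_{J'}$. By the symmetry of $\mathsf B$,
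\begin{equation}\label{diff}
R-R^j=k^2\int E\cdot(\eps^\beta-\eps^{\beta,j})E'^{\,j}.
\end{equation}
The integrand is supported in $D_j=B_{3\beta}(\beta j)$. The same identity holds when $\zeta_m$ is resampled, with support in $\overline{B_{3h}(hm)}\cap\Sigma_h$.

We will apply Proposition \ref{morrey} to the resampled field in each term of a sum over $j$ or $m$. Exceptional events occur in only $O(\beta^{-9})$ terms, and all $L^2$ norms involved have moments $\lesssim1$. For $N$ large, these events thus contribute $\lesssim\beta^{10}$ in total, and we omit them.

\paragraph{The interfaces.} Call $j$ \emph{near} if $\dist(\beta j,\Sigma)<8h$, and \emph{far} otherwise. By \eqref{diff}, Proposition \ref{morrey} with $\rho=3h$, and \eqref{two},
\begin{equation}\label{near}
\sum_{j\ \rm near}\E|R-R^j|^2\lesssim h^3\beta^{-\delta}\sum_{j\ \rm near}\E\int_{D_j}|E|^2\lesssim h^4\beta^{-\delta}.
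\end{equation}
The same computation for the $\zeta_m$, with the Efron--Stein inequality, gives
\begin{equation}\label{rough}
\E\big|R-\E\{R|\omega\}\big|^2\lesssim h^4\beta^{-\delta}.
\end{equation}

\paragraph{The bulk.} Extend $\bar E$ and $\bar E'$ from each layer to $H^2(\R^3)$, and let $w_j$ be the sum of the $H^2(B_1(\beta j))$ norms of these extensions. Then
\begin{equation}\label{wj}
\sup_jw_j+\beta^3\sum_jw_j^2\lesssim1,
\end{equation}
and for far $j$ the $C^{1/2}(D_j)$ norms of $\bar E,\bar E'$ are at most $Cw_j$. Set $U_j(x)=F(\beta j,x/\beta)\bar E(\beta j)$, and define $U_j'$ likewise. With norms in $L^2(D_j)$, \eqref{two} and Proposition \ref{pcell}(1) give
\begin{equation}\label{frozen}
\sum_{j\ \rm far}\E\big\{\|E-U_j\|^2+\|E'-U_j'\|^2\big\}\lesssim h .
\end{equation}
By \eqref{diff} and \eqref{Xi}, the error $r_j=R-R^j-k^2\beta^3(\bar E\cdot M_j\bar E')(\beta j)$ satisfies
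\[
|r_j|\lesssim\|E-U_j\|\,\|E'^{\,j}\|+\|U_j\|\,\|(E'-U'_j)^j\|+\beta\|U_j\|\,\|(U_j')^j\| .
\]
In the first term we use $\|E'^{\,j}\|^2\lesssim\beta^{3-\delta}$, from Proposition \ref{morrey}. In the second, $\|U_j\|^2\le\beta^3w_j^2f_j$, where $f_j$ has bounded moments. By \eqref{wj}, the events $\{f_j>\beta^{-\delta}\}$ contribute less than any power of $\beta$ to the sum of the mean squares. The mean squares of the third terms add up to $\lesssim\beta^5$. With \eqref{frozen}, we obtain
\begin{equation}\label{far}
\sum_{j\ \rm far}\E|r_j|^2\lesssim\beta^{3-\delta}h .
\end{equation}

Next, we have the orthogonal decomposition into martingale differences
\[
\E\{R|\omega\}-\E R=\sum_j\E\{R-R^j|\cF_j\}.
\]
It is a telescoping sum for functions of finitely many $\omega_j$, and extends to $L^2$ by density. The $\Xi_j$ are martingale differences too, so the errors $\E\{r_j|\cF_j\}$ are orthogonal. From \eqref{near}, \eqref{rough} and \eqref{far},
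\begin{equation}\label{path}
\E\Big|\frac{R-\E R}{\beta^{3/2}}-k^2\beta^{3/2}\sum_{j\ \rm far}(\bar E\cdot\Xi_j\bar E')(\beta j)\Big|^2\lesssim\beta^{-\delta}(h^4\beta^{-3}+h).
\end{equation}
For $\delta=(4\nu-3)/2$, the right side is at most $2\beta^{\delta}$.

\paragraph{The Gaussian limit.} Sum over the pairs of currents and take real parts. By orthogonality, the variance of the resulting sum over $j$ is a Riemann sum for $\Var X$. The error is $\lesssim\beta^{1/2}+h$, by \eqref{wj} and the regularity of $\bar E$ and $\Xi_0$.

Replacing $\Xi_j$ by $\Xi^{(\ell)}_j$ changes the sum by $\lesssim\ell^{-1/8}$ in $L^2$, again by orthogonality. We are left with a sum $\sum X_j$ of centered variables, of variance $s^2$ say, whose dependency graph has neighborhoods of size at most $D=(4\ell+1)^3$. Stein's method \cite[Section 3.2]{Ross} gives, for finite sums and hence for ours,
\[
d_1\Big(\sum X_j,\mathcal N(0,s^2)\Big)\le\frac{CD^2}{s^2}\sum\E|X_j|^3+\frac{CD^{3/2}}{s}\Big(\sum\E X_j^4\Big)^{1/2}.
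\]
By \eqref{wj}, the right side is $\lesssim\ell^6\beta^{3/2}(s^{-2}+s^{-1})$. Take $\ell=\beta^{-1/12}$. If $s\ge\beta^{1/4}$, the distance is $\lesssim\beta^{1/2}$. Otherwise it is at most $2s\le2\beta^{1/4}$. Finally $d_1(\mathcal N(0,s^2),X)\le|s^2-\Var X|^{1/2}$, and the theorem follows.

\subsection{Proof of Proposition \ref{morrey}}\label{pmorrey}
For $|x_0|\ge\beta^{-2}$, the weighted bound of Lemma \ref{det} suffices. In general we must estimate $\nabla u$ in \eqref{scalar}. Balls are centered at $x_0$ unless stated otherwise.

Call $r$ \emph{$\eta$-good} if $r\le\eta$, if either $h\le\eta r$ or $B_r\cap\Sigma_h=\emptyset$, and if the correctors of every layer satisfy
\begin{equation}\label{good}
(\beta/r)^2\fint_{B_{r/\beta}(x_0/\beta)}|(\phi,\sigma)(x_0,y)|^2dy\le\eta .
\end{equation}
We claim that there is $C_0=C_0(\lambda)$ such that, for each $\theta\in(0,1/4)$, some $\eta>0$ has this property: if $r$ is $\eta$-good and $\nabla\cdot\eps^\beta\nabla w=0$ in $B_r$, then
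\begin{equation}\label{step}
\fint_{B_{\theta r}}|\nabla w|^2\le C_0\fint_{B_r}|\nabla w|^2 .
\end{equation}

Otherwise, take a sequence of counterexamples with $\eta\to0$ and rescale them to the unit ball. Normalize the solutions $w_m$ by $\fint w_m=0$ and $\fint|\nabla w_m|^2=1$. Along a subsequence, $w_m\rightharpoonup w$ in $H^1$, the fluxes $q_m$ converge weakly in $L^2$ to a divergence free field $q$, and the effective matrices of the layers at $x_0$ converge. The rescaled strips shrink to a plane or leave the ball.

Consider a ball compactly contained in the unit ball minus this plane. There, the coefficient differs from one frozen field $A_l(x_0,\cdot)$ by $O(r)$. The rescaled correctors tend to zero in $L^2$ by \eqref{good}. By Caccioppoli's inequality the rescaled $F$ is locally bounded in $L^2$. Hence $F\rightharpoonup I$ and $AF\rightharpoonup\bar\eps_l$, the limiting effective matrix. Apply the div-curl lemma to both sides of $q_m\cdot F_i=\nabla w_m\cdot AF_i+o_{L^1}(1)$. This gives $q=\bar\eps_l\nabla w$.

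Thus $w$ solves, in the whole unit ball, an equation whose coefficient is constant on each side of a plane. Such solutions satisfy $|\nabla w|\le C(\lambda)$ in the ball of radius $1/2$. Indeed, all tangential derivatives of $w$ are locally in $H^1$ by difference quotients. By the equation, so are the normal flux and its tangential derivatives. The tangential gradient and the normal flux are therefore bounded, and they determine $\nabla w$. Caccioppoli's inequality and strong $L^2$ convergence now give
\[
\limsup_m\fint_{B_\theta(0)}|\nabla w_m|^2\le\frac C{\theta^2}\fint_{B_{2\theta}(0)}|w-w(0)|^2\le C(\lambda).
\]
This is a contradiction if $C_0$ is large, and \eqref{step} is proved.

Set $H(r)=(\fint_{B_r}|\nabla u|^2)^{1/2}$. Compare $u$ with the homogeneous solution having the same values on $\partial B_r$. For good $r$, \eqref{step} gives
\[
H(\theta r)\le C_0^{1/2}H(r)+C_\theta\|G\|_{L^\infty}.
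\]
For any $r$ we have $H(\theta r)\le\theta^{-3/2}H(r)$. Fix $\theta$ with $C_0^{1/2}\le\theta^{-\delta}$, and consider the radii $\theta^i$, $i\ge0$. By Proposition \ref{pcell}(1) and Markov's inequality, \eqref{good} holds for all those above $\beta^{1-\delta}$, outside an event of probability $C\beta^N$. Then, for either choice of $\rho$, all radii above $\rho\beta^{-\delta}$ are good, except for the boundedly many in $[\eta,1]\cup[h,h/\eta]$. Iterating from $H(1)\lesssim1$ gives $H(\rho)\lesssim\beta^{-\delta}\beta^{-3\delta/2}$. Since $\delta$ is arbitrary, the proof is complete.

\subsection{Other proofs}\label{other}

\subsubsection{Proof of Proposition \ref{pcell}}
(1) By the Lax--Milgram lemma in the probability space, $\nabla\phi$ and $\nabla\sigma$ are smooth in $x$ in mean square. Fix $m$. Let the Taylor polynomial of $\mathsf x\mapsto A(x+t\mathsf x,y)$ act by multiplication on polynomials in $\mathsf x$, modulo terms of degree greater than $m$. For $t$ small, this defines a uniformly elliptic system with finite range of dependence. Differentiating \eqref{cell} shows that the gradients of its correctors are the Taylor polynomials of $\nabla\phi$ and $\nabla\sigma$.

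By \cite{GO}, each $x$-derivative of $(\nabla\phi,\nabla\sigma)$ thus has a centered stationary primitive with bounded moments. By ergodicity, a centered stationary field is determined by its gradient. Taylor's formula with integral remainder therefore passes to the primitives, which are the $x$-derivatives of $(\phi,\sigma)$. Caccioppoli's inequality for the system bounds the derivatives of $F$. The argument applies equally to any other smooth parameter, and does not use $\alpha>0$.

(2) Add a mass term to the cell problem. The energy estimate for the difference of the two massive correctors bounds $\int_{\R^3}|F-F^j|^2$ by $C\int_{B_3(j)}|F^j|^2$. As the mass tends to zero, the massive gradients converge locally in mean square, so the bound persists. We have $\nabla\cdot A\nabla\psi_{e'}=-\nabla\cdot(A-A^j)F^je'$, and testing with $\psi_e$ gives \eqref{Msym}. In particular $M_j$ is symmetric. By \eqref{Xi}, exchanging $\omega_j$ and its copy turns $M_j$ into $-M_j^T=-M_j$. Its expectation given $(\omega_i)_{i<j}$ is therefore zero.

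(3) Conditional expectations on sets of coordinates of a product space commute, which gives the first claim. Let $\phi^\ell\in H^1_0(B_{\ell/2})$ solve the cell equation in $B_{\ell/2}$, with $\ell$ large. Cutting off $\phi$ in a boundary layer of width one gives $\E\int_{B_{\ell/2}}|\nabla(\phi-\phi^\ell)|^2\le C\ell^2$. On some ball $B_3(y_0)$ with $|y_0|\le\ell/4$, this expected integral is then at most $C/\ell$. Translating by $-y_0$, we see that $F_\ell=\E\{F|\omega_i,|i|_\infty\le\ell\}$ satisfies $\E\|F-F_\ell\|^2_{L^2(B_3)}\le C/\ell$. Interpolation with the sixth moment gives $\E\|F-F_\ell\|^4_{L^2(B_3)}\le C\ell^{-1/2}$. Replacing $F$ by $F_\ell$ in \eqref{Xi} thus approximates $\Xi_0$, with mean square error $C\ell^{-1/4}$, by a function of $(\omega_i)_{|i|_\infty\le\ell}$. The best such approximation is $\Xi_0^{(\ell)}$.

\subsubsection{Proof of Lemma \ref{det}}
The imaginary and real parts of $\mathsf B(U,U^*)$ give $\|U\|_{H(\curl)}^2\le C\alpha^{-1}|\mathsf B(U,U^*)|$, so the Lax--Milgram lemma applies. For $w=\min(1+|x|,N)$, we have $|\mathsf B(wE,U)-\mathsf B(E,wU)|\le C\|E\|_{H(\curl)}\|U\|_{H(\curl)}$. Since $\mathsf B(E,wU)=\int wJ\cdot U$, the weighted bound follows as $N\to\infty$.

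Let $E=V+\nabla u$ be the Helmholtz decomposition. Then $-\Delta V=J+k^2\eps E$, so $\|V\|_{H^2}\lesssim1$. Taking the divergence of \eqref{max} gives \eqref{scalar} with $G=\eps V+k^{-2}J$. If $\eps=\bar\eps$, then $G$ is in $H^2$ of each layer. So is $\nabla u$, by the standard regularity of scalar transmission problems with smooth interfaces.

\subsubsection{Proof of Lemma \ref{nondeg}}
By rotation invariance $\bar\eps$ is scalar. By the proof of Proposition \ref{pcell}(1), $\bar\eps$ and $\Xi_0$ depend smoothly on $(x,1/k)$. This gives the form of $\bar\eps$, and reduces the second claim to the real field obtained for $1/k=0$.

Suppose that $a_1(x)>0$ and $e\cdot\Xi_0e=0$ almost surely, for a real unit vector $e$. Then $e\cdot M_0e$ has mean zero on the event $\{\omega_0=\emptyset\}$, which has positive probability. On this event $A\le A^0$, so both terms in \eqref{Msym} are nonpositive, and both must vanish. The vanishing of the second means that $Fe$ does not depend on $\omega_0$. By stationarity it depends on no single $\omega_j$. By the zero-one law it is deterministic, and so $Fe=e$. The vanishing of the first term then means $A=A^0$ almost surely on that event, which is false.

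\section{Proof of the reconstruction result}\label{inverse}

We prove Theorem \ref{inv}. We may assume that $k$ is large, and we have $K\le Ck$. Let $\xi_a=n^2\dot\gamma_a$, so that $|\xi_a|=n$ and $\xi_a\cdot\dot\gamma_a=1$. By (B2), the rays do not return to the air, and they are descending straight lines in the water. They are uniformly bi-Lipschitz on bounded time intervals, so that on such intervals
\begin{equation}\label{bilip}
|s-s'|\le C\big(|\gamma_a(s)-\gamma_b(s')|+|a-b|\big).
\end{equation}

\subsection{Gaussian beams}

\begin{lemma}\label{beam}
For $a\in\cB'$ there is a current $J_a$, supported in $\cA$ and depending only on $a$, $k$ and the permittivity of the air, with $\|J_a\|_{H^2}\le Ck^3$ and
\[
J_a=ke^{ik\psi_a}u_a^0+O(k^{-\infty}),\qquad\bar E_{J_a}=e^{ik\psi_a}u_a+O(k^{-\infty})\quad\text{in }H^2(\{z>-L-1\}).
\]
The amplitudes are supported in a bounded tube around the ray, on which $\Im\psi_a\asymp\dist(\cdot,\gamma_a)^2$ and $|\nabla\psi_a|\ge c$. The phases and amplitudes are bounded with all derivatives in $(a,x)$. At the points $\gamma_a(t)$ with $-L\le z\le0$, we have $u_a=f_a(t)e_a(t)+O(1/k)$, where $|f_a|\ge c$ and $e_a(t)$ is a real unit vector, smooth in $(a,t)$ and independent of $k$.
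\end{lemma}

\begin{proof}
We use a Hertz vector $\Pi$. For $\mathcal E\Pi=\Pi+k^{-2}\nabla(\bar\eps^{-1}\nabla\cdot\Pi)$, a direct computation gives
\[
\cM_{\bar\eps}\mathcal E\Pi=P\Pi:=-\Delta\Pi+(\nabla\log\bar\eps)\nabla\cdot\Pi-k^2\bar\eps\,\Pi .
\]
The principal symbol $|\xi|^2-n^2$ of $P$ is scalar. The Gaussian beam construction \cite{Ral} therefore applies along any bounded part of the embedded ray, extended slightly to negative times. It gives $\Pi_a=e^{ik\psi_a}w$, with $w\sim\sum k^{-i}w_i$ supported in a thin tube, such that $P\Pi_a=O(k^{-\infty})$, $\nabla\psi_a=\xi_a$ on the ray, and $\Im\psi_a\asymp\dist(\cdot,\gamma_a)^2$. On $\{z=1\}$, near $y$, we prescribe $\psi_a=p\cdot(x'-y)+\frac i2|x'-y|^2$ and $w=(1,0,0)$. All Taylor coefficients along the ray then solve ordinary differential equations. In the air, $\Pi_a$ thus agrees up to $O(k^{-\infty})$ with the beam $\Pi_a^{\rm air}$ built for a space filled with air.

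Let $\chi_1(z)$ vanish for $z\ge1$ and equal $1$ for $z\le1-r$, with $r$ small, and define $J_a=[P,\chi_1]\Pi_a^{\rm air}$. Let $\chi_2(z)$ equal $1$ for $z\ge-L-2$ and vanish for $z\le-L-3$. Then
\[
P(\chi_1\chi_2\Pi_a)=J_a+G_a+O(k^{-\infty}),\qquad G_a=[P,\chi_2]\Pi_a .
\]
With $\eps_w$ the permittivity of the water, set
\[
\Pi'(x)=\int\frac{e^{ik\sqrt{\eps_w}|x-\tilde x|}}{4\pi|x-\tilde x|}\,G_a(\tilde x)\,d\tilde x .
\]
For $z\ge-L-1$, both $\tilde x-x$ and $\Re\nabla\psi_a(\tilde x)$ point downward on the support of $G_a$, the latter uniformly. The phase is thus nonstationary, and $\Pi'$ and its derivatives are $O(k^{-\infty})e^{-c|x|}$ there. Since $P=-\Delta-k^2\eps_w$ in the water, $P\Pi'=G_a+O(k^{-\infty})$ in $H^2(\R^3)$. Lemma \ref{det} now gives $\bar E_{J_a}=\mathcal E(\chi_1\chi_2\Pi_a-\Pi')+O(k^{-\infty})$ in $H^2$.

It remains to find the polarization. On the ray, the leading amplitude of $\mathcal E\Pi_a$ is the projection of $w_0$ on $\xi^\perp$. With $'=\xi\cdot\nabla$, we have $\xi'=\nabla n^2/2$, and the transport equation reads
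\[
w_0'=n^{-2}(\xi\cdot w_0)\,\xi'-\tfrac12(\Delta\psi_a-i\mu_k)w_0 .
\]
Hence $w_0$ is a scalar, bounded away from zero, times a solution of the real system $v'=n^{-2}(\xi\cdot v)\xi'$. The vector $\xi$ solves this system too. As $v$ and $\xi$ are initially independent, they remain so, and the projection of $v$ never vanishes.
\end{proof}

\subsection{Bright pairs and intersecting rays}
Set $\delta_k=k^{-1/2}\log k$ and $S_0=\{\gamma_a(t):a\in\cB,\ t_0\le t\le T_0\}$.

\begin{lemma}\label{bright}
Let $C_1$ be fixed. If $N_0$ is large enough, then with probability at least $1-C/k$, every measured pair $(a,b)$ satisfies:
\begin{enumerate}
\item[(1)] if some point of $S_0$ is within $C_1k^{-1/2}$ of both $\gamma_a$ and $\gamma_b$, the pair is bright;
\item[(2)] if the pair is bright, some point of $S$ is within $\delta_k$ of both rays.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $O(k^3)$ pairs, so it suffices to bound each failure probability by $Ck^{-4}$. Let $R=R^\beta(J_a,J_b)$. Choose $N_0$ so large that, for these currents, the error in Theorem \ref{clt} is $O(k^{-12})$ and the second error in Theorem \ref{mean} is $O(\tau/k)$. The variances of the Gaussian limits of $\Re R$ and $\Im R$ add up to
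\[
s^2=k^4\int_S\E|\bar E_{J_a}\cdot\Xi_0\bar E_{J_b}|^2\,dx .
\]

(1) Let $x_0\in S_0$ be such a point. By \eqref{bilip}, the polarizations of the two beams near $x_0$ differ by $O(k^{-1/4})$. On $B(x_0,k^{-1/2})$, both Gaussian factors are bounded below. The scattering condition holds uniformly near the compact set $S_0$, because $\Xi_0$ is Lipschitz in $x$. Hence $s^2\ge ck^{5/2}$, and one of the two limits, say $X$, has variance at least $1$.

If $|R|\le3\tau/2$, the corresponding $X^\beta$ lies in a deterministic interval of length $3k^{-4}$. Majorize the indicator of this interval by a $k^4$-Lipschitz function with values in $[0,1]$, supported in an interval of length $5k^{-4}$. This gives
\[
\mathbb P(|R|\le3\tau/2)\le Ck^{-4}+k^4d_1(X^\beta,X)\le Ck^{-4}.
\]

(2) Since $a-b$ is small, $|\nabla(\psi_a+\psi_b)|\ge c$ where both amplitudes are supported. By nonstationary phase, $\bar R(J_a,J_b)$ and $\int\mathsf b(\bar E_{J_a},\bar E_{J_b})$ are $O(k^{-\infty})$. As $\beta\ge k^{-N_1}$, Theorem \ref{mean} gives $|\E R|\le\tau/4$. Suppose that no point of $S$ is within $\delta_k$ of both rays. Then $s=O(k^{-\infty})$, so $\E|R-\E R|^2\le C\beta^3k^{-12}$. By Chebyshev's inequality, $|R|<\tau/2$ with probability at least $1-Ck^{-4}$, and the pair is then not bright.
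\end{proof}

Moving a parameter to the grid displaces its ray by $O(k^{-1/2})$ on bounded time intervals. Part (1) of the lemma therefore proves part (1) of the theorem. We deduce part (2) of the theorem from part (2) of the lemma by a deterministic argument.

\subsection{Intersections determine the index}
Let $(\tilde n,T)$ be consistent, let $\tilde\Lambda_a(t)$ be its planes, and set $\cD=\cB\times[t_0,T]$. All constants below are uniform over candidates.

We recall some standard facts, valid for both indices. The geodesic flow preserves the contact form, so that in the variables $(a,t)=(y,p,t)$,
\begin{equation}\label{contact}
\xi\cdot d\gamma=dt+p\cdot dy .
\end{equation}
It follows that $(a,t)\mapsto(\gamma,\xi/|\xi|)$ is a local diffeomorphism into $\R^3\times\mathbb S^2$, with uniform bounds. The plane $\Lambda_a(t)$ is the projection on $\R^4$ of $\ker d\gamma$. Differentiating \eqref{contact} shows that it is Lagrangian for $dp\wedge dy$, a form that does not depend on the index.

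For the true index, let $Y(s)v\in\R^2$ be the normal part of the Jacobi field $\partial_a\gamma_a(s)v$, in a parallel orthonormal frame. Then $\ker Y(s)=\Lambda_a(s)$, and
\begin{equation}\label{wronski}
|Yv|+|\dot Yv|\asymp|v|,\qquad\dot Yv\cdot Yw-Yv\cdot\dot Yw=(dp\wedge dy)(v,w).
\end{equation}

\paragraph{Step 1: each direction focuses.} Fix $(a,t)\in\cD$ and a unit vector $v\in\tilde\Lambda_a(t)$. Let $\rho=k^{-1/4}$ and $\eta=k^{-1/4}\log k$. Since $\tilde\gamma$ is a submersion, there is $b=a+\rho v+O(\rho^2)$ such that $\tilde\gamma_b$ passes through $\tilde\gamma_a(t)$. By consistency, $([a],[b])$ is bright. Lemma \ref{bright} gives $s,s'\in[c,t_*-c]$ with
\[
|\gamma_a(s)-\gamma_b(s')|+\dist(\gamma_a(s),S)\le C\delta_k .
\]
By \eqref{bilip}, $|s-s'|\le C\rho$. Taylor's formula then gives
\[
(s'-s)\dot\gamma_a(s)+\rho\,\partial_a\gamma_a(s)v=O(\rho^2+\delta_k).
\]
Taking normal parts and writing $s_v=s$, we obtain $|Y(s_v)v|\le C\eta$.

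\paragraph{Step 2: all directions focus at one time.} Fix $\theta$ small and $N$ large, independently of $k$. Take $N$ equally spaced unit vectors on an arc of length $\theta$ in $\tilde\Lambda_a(t)$. Two of them, $v$ and $w$, satisfy $|s_v-s_w|\le t_*/(N-1)$. Put $s=s_v$. Since $\tilde\Lambda_a(t)$ is Lagrangian, \eqref{wronski} gives
\[
|\dot Y(s)v\cdot Y(s)w|\le C\eta .
\]
It also gives $|\dot Y(s)v|\ge c$, and so $\dot Y(s)v\cdot\dot Y(s)w\ge c^2/2$ for $\theta$ small. On the other hand,
\[
Y(s)w=(s-s_w)\dot Y(s)w+O(\eta+|s-s_w|^2).
\]
For $N$ large, these relations force $|s-s_w|\le C\eta$, and hence $|Y(s)w|\le C\eta$. The angle between $v$ and $w$ is at least $\theta/N$. Therefore
\begin{equation}\label{planes}
\dist(\tilde\Lambda_a(t),\Lambda_a(s))+\dist(\gamma_a(s),S)\le C\eta ,
\end{equation}
where planes are identified with their orthogonal projections.

The curve $\Lambda_a$ is an immersion, because $\dot Y$ is injective on $\ker Y$. By (B2) it is embedded, with a tubular neighborhood uniform in $a$. Redefine $s=s(a,t)$ as the parameter of the point of this curve nearest to $\tilde\Lambda_a(t)$. This changes $s$ by $O(\eta)$, so \eqref{planes} persists. The function $s$ is now smooth on $\cD$, with uniformly bounded derivatives. By (B3), $s=t$ for $t\le t_1$.

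For functions on $\cD$ with uniformly bounded derivatives of all orders, write $f\approx g$ if $f-g=O(k^{-\kappa})$ for every $\kappa<1/4$. By the interpolation inequalities on the convex set $\cD$, such relations may be differentiated any number of times.

\paragraph{Step 3: the focus does not depend on the ray.} We use $(x,\vartheta)=(\tilde\gamma,\tilde\xi/|\tilde\xi|)$ as local coordinates on $\cD$, and set
\[
\Phi=\gamma_a(s(a,t)),\qquad u=s(a,t)-t .
\]
Below, $\dot\gamma$ and $\xi$ are evaluated at $(a,s(a,t))$. Let $V=(v,v_t)$ be a unit vector along which $x$ is constant. Then $v\in\tilde\Lambda_a(t)$, and \eqref{contact} for $\tilde n$ gives $(dt+p\cdot dy)(V)=0$. In particular $|v|\ge c$. The normal part of $d\Phi(V)$ is $Y(s)v=O(\eta)$. By \eqref{contact} for $n$,
\[
\xi\cdot d\Phi(V)=(ds+p\cdot dy)(V)=du(V).
\]
Thus $d_\vartheta\Phi\approx\dot\gamma\,d_\vartheta u$. Taking the exterior derivative in the two variables $\vartheta$, we get
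\begin{equation}\label{wedge}
d_\vartheta\dot\gamma\wedge d_\vartheta u\approx0 .
\end{equation}
At a given point, choose $V$ as above with $du(V)=0$. Then $d\Phi(V)=O(\eta)$. Since $(a,s)\mapsto(\gamma,\dot\gamma)$ is an immersion and $|v|\ge c$, we must have $|d\dot\gamma(V)|\ge c$. Now \eqref{wedge} shows that $du$ is also small in the other $\vartheta$ direction. Hence
\begin{equation}\label{vert}
d_\vartheta u\approx0,\qquad d_\vartheta\Phi\approx0 .
\end{equation}

\paragraph{Step 4: the travel times agree.} The derivative $\partial_t$ at fixed $a$ equals $\tilde n^{-1}\vartheta\cdot\partial_x$ plus a bounded vector field in $\vartheta$. Moreover $\partial_t\Phi=(1+\partial_tu)\dot\gamma$ and $|\dot\gamma|=1/n(\Phi)$. By \eqref{vert},
\[
n(\Phi)^2|\partial_x\Phi\,\vartheta|^2-(\tilde n(x)+\partial_xu\cdot\vartheta)^2\approx0 .
\]
The left side is a quadratic polynomial in $\vartheta$, and the $\vartheta$-derivatives of its coefficients are $\approx0$ by \eqref{vert}. Freeze the coefficients at a point $(x,\vartheta)$. Differentiating the relation shows that any fixed jet at $\vartheta$ of the frozen polynomial, restricted to $\mathbb S^2$, is $O(k^{-\kappa})$. Such restrictions form a rotation invariant finite-dimensional space of analytic functions, on which a jet of high enough order defines a norm. The frozen polynomial is therefore $O(k^{-\kappa})$ on the whole sphere.

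Its odd part gives $\partial_xu\approx0$. Hence $\partial_tu\approx0$, and $u\approx0$ since $u=0$ for $t\le t_1$. Its even part gives
\begin{equation}\label{conf}
(\partial_x\Phi)^T\partial_x\Phi\approx e^{2f}I,\qquad f=\log\frac{\tilde n(x)}{n(\Phi)} .
\end{equation}

\paragraph{Step 5: the map is the identity.} We follow the classical proof of Liouville's theorem on conformal maps. Subscripts denote $x$-derivatives at fixed $\vartheta$. The left side of \eqref{conf} is the pullback of the Euclidean metric by $\Phi$. Its Christoffel symbols satisfy $\Phi_{ij}=\Gamma_{ij}^l\Phi_l$, so
\[
\Phi_{ij}\approx f_i\Phi_j+f_j\Phi_i-\delta_{ij}f_l\Phi_l .
\]
This metric is flat, while the Ricci tensor of $e^{2f}dx^2$ is $-f_{ij}+f_if_j-(\Delta f+|\nabla f|^2)\delta_{ij}$. Eliminating $\Delta f$ by taking the trace, we find
\[
f_{ij}\approx f_if_j-\tfrac12|\nabla f|^2\delta_{ij}.
\]
Let $Z=(\Phi-x,\ \partial_x\Phi-I,\ f,\ \partial_xf)$. It is bounded, and $d_\vartheta Z\approx0$. The last two relations give $|\partial_tZ|\le C|Z|+Ck^{-\kappa}$. As $Z=0$ for $t\le t_1$, Gronwall's lemma yields $|Z|\le Ck^{-\kappa}$ on $\cD$.

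We have shown that $s-t$, $\gamma_a(s)-\tilde\gamma_a(t)$ and $n(\gamma_a(s))-\tilde n(\tilde\gamma_a(t))$ are all $O(k^{-\kappa})$. Together with \eqref{planes}, this proves part (2) of Theorem \ref{inv}.

\section{Conclusion}\label{conc}
For layered random dielectrics of any fixed contrast, the random corrector of Maxwell's equations is a Gaussian field generated in the volume. When the effective medium is smooth and isotropic, one realization of the speckle at one frequency determines the index and the extent of the ice along the probing rays.

Several limitations remain. The exponent $N_0$ has not been computed and is surely far from optimal. At sharp interfaces we only bound the deterministic part of the corrector. Extending Theorem \ref{inv} to that case would require identifying this part and controlling multiple reflections. We do not know whether the known top layer can be dispensed with, or how to treat birefringent effective media. Finally, roughness at scales $h\ge\beta^{3/4}$ is not covered, and we expect a surface noise to appear there.

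\begin{thebibliography}{99}\small
\bibitem{AKM} S. Armstrong, T. Kuusi and J.-C. Mourrat, \emph{Quantitative Stochastic Homogenization and Large-Scale Regularity}, Springer, 2019.
\bibitem{AS} S. Armstrong and C. Smart, Quantitative stochastic homogenization of convex integral functionals, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).
\bibitem{AL} M. Avellaneda and F.-H. Lin, Compactness methods in the theory of homogenization, Comm. Pure Appl. Math. 40 (1987).
\bibitem{BSY} G. Barbatis, I. Stratis and A. Yannacopoulos, Homogenization of random elliptic systems with an application to Maxwell's equations, arXiv:1405.1858.
\bibitem{BSW} M. Biskup, M. Salvi and T. Wolff, A central limit theorem for the effective conductance: linear boundary data and small ellipticity contrasts, Comm. Math. Phys. 328 (2014).
\bibitem{CHL} P. Caro, T. Helin and M. Lassas, Inverse scattering for a random potential, Anal. Appl. 17 (2019).
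\bibitem{Dar} P. Dario, Quantitative homogenization of differential forms, arXiv:1806.07760.
\bibitem{Dix} M. de Hoop, S. Holman, E. Iversen, M. Lassas and B. Ursin, Reconstruction of a conformally Euclidean metric from local boundary diffraction travel times, arXiv:1211.6132.
\bibitem{DGO} M. Duerinckx, A. Gloria and F. Otto, The structure of fluctuations in stochastic homogenization, Comm. Math. Phys. 377 (2020).
\bibitem{FG} Z. Fei and J. Garnier, Passive imaging with ambient noise under wave speed mismatch: mathematical analysis and wave speed estimation, arXiv:2602.15623.
\bibitem{G1} J. Garnier, L. Giovangigli, Q. Goepfert and P. Millien, Scattered wavefield in the stochastic homogenization regime, arXiv:2309.07777.
\bibitem{G2} J. Garnier, L. Giovangigli, Q. Goepfert and P. Millien, Probing the speckle to estimate the effective speed of sound, a first step towards quantitative ultrasound imaging, arXiv:2505.07566.
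\bibitem{GNO} A. Gloria, S. Neukamm and F. Otto, A regularity theory for random elliptic operators, Milan J. Math. 88 (2020).
\bibitem{GO} A. Gloria and F. Otto, The corrector in stochastic homogenization: optimal rates, stochastic integrability, and fluctuations, arXiv:1510.08290.
\bibitem{GM} Y. Gu and J.-C. Mourrat, Scaling limit of fluctuations in stochastic homogenization, Multiscale Model. Simul. 14 (2016).
\bibitem{JP} W. Jing and O. Pinaud, A backscattering model based on corrector theory of homogenization for the random Helmholtz equation, arXiv:1805.02822.
\bibitem{JR} M. Josien and C. Raithel, Quantitative homogenization for the case of an interface between two heterogeneous media, SIAM J. Math. Anal. 53 (2021).
\bibitem{KLU} Y. Kurylev, M. Lassas and G. Uhlmann, Rigidity of broken geodesic flow and inverse problems, Amer. J. Math. 132 (2010).
\bibitem{Lam} W. Lambert, L. Cobus, M. Couade, M. Fink and A. Aubry, Reflection matrix approach for quantitative imaging of scattering media, Phys. Rev. X 10 (2020).
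\bibitem{LSZ} M. Lassas, T. Saksala and H. Zhou, Reconstruction of a compact Riemannian manifold from the scattering data of internal sources, arXiv:1708.07573.
\bibitem{Mey} R. Meyerson, Stitching data: recovering a manifold's geometry from geodesic intersections, arXiv:2008.07642.
\bibitem{Pin} O. Pinaud, Scaling limit of fluctuations for high contrast stochastic homogenization of the Helmholtz equation: second order moments, arXiv:2403.15359.
\bibitem{Ral} J. Ralston, Gaussian beams and the propagation of singularities, in \emph{Studies in Partial Differential Equations}, MAA Stud. Math. 23, 1982.
\bibitem{Ross} N. Ross, Fundamentals of Stein's method, Probab. Surv. 8 (2011).
\bibitem{Lay} Quantitative ultrasound imaging in layered media with a random microstructure, arXiv:2612.36906.
\end{thebibliography}
\end{document}
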